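\documentclass[12pt]{amsproc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SA}{\mathrm{SA}}

\begin{document}

\title[A short proof of logarithmic diameter bounds]
{A Short Proof of the Pham--Zhang Logarithmic Diameter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pham and Zhang proved that if a finitely generated group of integer matrices
is Zariski dense in a special affine group or in a product of special linear
groups, then its Cayley graph modulo any $q$ has diameter $O(\log q)$. We give
a short proof, based on one computation with double commutators. Apart from the
Bourgain--Varj\'u theorem for $\SL_d$, it needs expansion only for square-free
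moduli. A supplement shows how to avoid this last input too.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite symmetric set $S\subset\GL_n(\Z)$ and put
$\Gamma=\langle S\rangle$. Writing $\pi_q$ for reduction modulo $q$, we study
the graphs
\[
X_q=\mathrm{Cay}(\pi_q(\Gamma),\pi_q(S)),\qquad q\in\mathbb N .
\]
One says that $\Gamma$ has \emph{super-approximation} with respect to
$\mathcal C\subset\mathbb N$ if the $X_q$ with $q\in\mathcal C$ are expanders:
for some fixed $\epsilon>0$, at least $\epsilon|U|$ edges leave each set $U$ of
at most half the vertices of $X_q$.

The method of Bourgain and Gamburd \cite{BG}, which builds on the work of
Helfgott \cite{He}, has led to the following two results.

\begin{theorem}[{\cite[Theorem 1]{BV}}]\label{BV}
If $\Gamma\subset\SL_d(\Z)$ is Zariski dense in $\SL_d$, then $\Gamma$ has
super-approximation with respect to all positive integers.
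\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{SGV}}]\label{SGV}
If the Zariski closure of $\Gamma$ has perfect identity component, then
$\Gamma$ has super-approximation with respect to the square-free integers.
\end{theorem}

Salehi Golsefidy \cite{SG} extended Theorem \ref{SGV} to bounded powers of
square-free integers, and the super-approximation conjecture predicts that it
holds for all moduli. He and de Saxc\'e \cite{HS} proved this for
$\mathbb Q$-simple groups. Tang and Zhang \cite{TZ} proved it for
$\SL_2\times\SL_2$ and $\SA_2$, where $\SA_d(R)=\SL_d(R)\ltimes R^d$.

In an expander, balls grow exponentially until they contain more than half of
the vertices. As $|X_q|\le q^{n^2}$, each theorem above gives
$\mathrm{Diam}(X_q)=O(\log q)$ for its range of moduli, and we use the theorems
only in this form. Pham and Zhang obtained the same bound, for all moduli, for
two further families of groups. Throughout, $d,d_i\ge2$.

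\begin{theorem}[\cite{PZ}]\label{main}
Suppose that the Zariski closure $\mathbb G$ of $\Gamma$ is $\SA_d$ or
$\SL_{d_1}\times\dots\times\SL_{d_k}$. Then there is a constant $C(S)$ such that
\[
\mathrm{Diam}(X_q)\le C(S)\log q\qquad\text{for every }q\in\mathbb N .
\]
\end{theorem}

Our purpose is to simplify the proof. The argument of \cite{PZ} uses strong
approximation, Theorem \ref{BV}, the extension \cite{SG} of Theorem \ref{SGV},
and a bounded generation result for conjugates of suitable matrices. That result
takes six steps: triangularization by Hensel's lemma in several variables,
separate constructions of lower unipotent, upper unipotent and diagonal
matrices, Gaussian elimination, and assembly over the primes.

We replace it by Proposition \ref{key}. The point is that a double commutator
with a transvection $I+ME$ moves a congruence subgroup in the single direction
$E$ of its Lie algebra. Each correction in a successive approximation can
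therefore be written down at once, for all primes together. The same double
commutator kills translations, which settles the affine case. The extension
\cite{SG} is no longer needed. The proof is complete at the end of
\S\ref{sec:proof}. The optional \S\ref{sec:extra} shows that Theorem \ref{SGV}
can in turn be traded for classical group theory.

We keep from \cite{PZ} the plan of choosing a few elements modulo a small number
and conjugating them by elements that are controlled in only one factor, and
also the use of conjugates of one translation. Commutators were used to separate
the factors of a product in \cite{BS,Do}. Successive approximation by
commutators is standard; see \cite[Chapter 1]{DDMS} and, for diameters,
\cite{GS,Di}.

\section{Proof of the main theorem}

\subsection{Notations}

We write $[g,x]=gxg^{-1}x^{-1}$. The standard basis vectors are $e_i$ and the
matrix units are $E_{ij}$. For a group $H$ of integer matrices, $H(a)$ is the
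kernel of $\pi_a$ on $H$.

Let $G$ be $\SA_d(\Z)$ or $\prod_i\SL_{d_i}(\Z)$. In the product case,
$\theta_i:G\to\SL_{d_i}(\Z)$ is the $i$th projection. In the affine case the
group law is $(T,v)(T',v')=(TT',v+Tv')$, and we set $k=1$, $d_1=d$ and
$\theta_1(T,v)=T$.

Theorem \ref{main} says that, for $q\ge2$, each element of $\Gamma$ is congruent
modulo $q$ to a word of length $O(\log q)$. By fixing coset representatives, we
see that it suffices to prove this for a subgroup of finite index, with any
finite generating set. Such a subgroup is still Zariski dense, as $\mathbb G$ is
connected.

We regard $\Gamma$ as a subgroup of $G$. The choice of matrix realization over
$\mathbb Q$ does not matter. Indeed, let $f$ be a $\mathbb Q$-isomorphism to the
standard realization, and let $c$ be a common denominator for the polynomials
defining $f^{\pm1}$. Then $f(\Gamma(c))\subset G$, and
$f(\gamma)\equiv1\pmod{cq}$ implies $\gamma\equiv1\pmod q$.

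\subsection{Bounded generation by double commutators}

Let $\Lambda=\SL_d(\Z)$, and let $\mathcal B$ consist of the matrices
\[
E_{ij}\quad(i\ne j),\qquad (e_i+e_{i+1})(e_i-e_{i+1})^{t}\quad(1\le i<d),
\]
in any fixed order. They form a $\Z$-basis of the integer matrices of trace
zero. Each $E\in\mathcal B$ has rank one and has an off-diagonal entry equal to
$1$. If $F_E$ is the matrix unit in the transposed position, then
\begin{equation}\label{EFE}
E^2=0,\qquad EF_EE=E .
\end{equation}

\begin{prop}\label{key}
Let $M\ge1$ and $N=2M^2$. Let $m$ be a positive integer divisible by $N^2$ and
by every prime factor of $q$. For $E\in\mathcal B$, let $x_E\in\Lambda$ satisfy
$x_E\equiv I+ME\pmod m$. Then for each $h\in\Lambda(Nm)$ there are
$g_E\in\Lambda(m)$ such that
\begin{equation}\label{prod}
\prod_{E\in\mathcal B}[[g_E,x_E],x_E]\equiv h\pmod q .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: perturbing one factor.} Fix $E$, write $x=x_E$, and let $a$ be a
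multiple of $m$. Modulo $am$, elements of $\Lambda(a)$ commute with elements of
$\Lambda(m)$. So for $g\in\Lambda(m)$ and $y=I+aY\in\Lambda(a)$ we have, modulo
$am$,
\begin{equation}\label{lin}
[gy,x]=g[y,x]g^{-1}[g,x]\equiv[g,x][y,x],\qquad [y,x]\equiv I+aD(Y),
\end{equation}
where
\[
D(Y)=Y-(I+ME)Y(I-ME)=M(YE-EY)+M^2EYE .
\]
From $E^2=0$ we get $D(D(Y))=-2M^2EYE$. Since $[g,x]\in\Lambda(m)$ and
$[y,x]\in\Lambda(a)$, we may apply \eqref{lin} twice. For the elementary matrix
$y=I-atF_E$, with $t\in\Z$, this and \eqref{EFE} give
\begin{equation}\label{move}
[[gy,x],x]\equiv[[g,x],x]\,(I+NatE)\pmod{am}.
\end{equation}

{\bf Step 2: iterating.} Let $P$ be the product in \eqref{prod}. Suppose that
$P\equiv h\pmod{Na}$ for some multiple $a$ of $m$. This holds for $a=m$ when all
$g_E=I$. Write $h=P(I+NaZ)$. Taking determinants gives
$\operatorname{tr}Z\equiv0\pmod{Na}$, so $Z\equiv\sum_E t_EE\pmod m$ for some
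integers $t_E$. Replace each $g_E$ by $g_E(I-at_EF_E)$. By \eqref{move} and the
commutativity noted in Step 1, the new product is congruent to
\[
P\Bigl(I+Na\sum_E t_EE\Bigr)\equiv h\pmod{am}.
\]
The modulus $Na$ has thus been multiplied by $m/N$. Since $N^2\mid m$, every
prime factor of $m$ divides $m/N$, so repeating the step eventually makes the
modulus a multiple of $q$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

The group $\mathbb G$ is connected, perfect and simply connected. By strong
approximation \cite[Theorem 5.4]{No}, the closure of its Zariski-dense subgroup
$\Gamma$ in $\mathbb G(\widehat\Z)$ is therefore open, and contains $G(M)$ for
some $M$. After replacing $\Gamma$ by $\Gamma(M)$, we have
\begin{equation}\label{SA}
\pi_a(\Gamma)=\pi_a(G(M))\qquad\text{for all }a\in\mathbb N .
\end{equation}
Put $N=2M^2$. Given $q\ge2$, let $r$ be the product of the primes that divide
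$q$ but not $N$, and put $m=N^2r$. We may replace $q$ by its multiple
$Nmq\le N^3q^2$. Then $Nm\mid q$, and $m$ and $q$ have the same prime factors.

Call an element of $\Gamma$ \emph{short} if its word length is $O(\log q)$, with
a constant depending only on $S$. We must show that every $g\in G(M)$ is
congruent modulo $q$ to a short element. The expansion theorems give two facts.
\begin{enumerate}
\item[(A)] Every $g\in G(M)$ is congruent modulo $Nm$ to a short element.
\item[(B)] For each $i$ and each $T\in\SL_{d_i}(\Z)$ with $T\equiv I\pmod M$,
there is a short $\gamma$ with $\theta_i(\gamma)\equiv T\pmod q$.
\end{enumerate}
Fact (B) is Theorem \ref{BV} for $\theta_i(\Gamma)$, together with \eqref{SA}.
For (A), we use \eqref{SA} and fixed coset representatives to reduce to
$g\in\Gamma(N^3)$. Theorem \ref{SGV} for $\Gamma(N^3)$ gives a short element of
that group congruent to $g$ modulo $r$, hence modulo $N^3r=Nm$.

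Both cases use the following construction. Fix $i$, take
$\Lambda=\SL_{d_i}(\Z)$, and suppose that we have short elements $x_E$ with
$\theta_i(x_E)\equiv I+ME\pmod m$. Given $h\in\Lambda(Nm)$, apply Proposition
\ref{key} to the matrices $\theta_i(x_E)$, and use (B) to find short $\gamma_E$
with $\theta_i(\gamma_E)\equiv g_E\pmod q$. Then
$\theta_i(\gamma_E)\equiv I\pmod m$, and
\begin{equation}\label{ch}
c(h):=\prod_{E\in\mathcal B}[[\gamma_E,x_E],x_E]
\quad\text{is short, with}\quad \theta_i(c(h))\equiv h\pmod q .
\end{equation}

\medskip
\noindent{\bf Case 1:} $\mathbb G=\SA_d$.

By (A), choose short $x_E\equiv(I+ME,0)\pmod m$. Modulo $m$, the element
$\gamma_E$ in \eqref{ch} is a translation $(I,w)$, so
\[
[\gamma_E,x_E]\equiv(I,-MEw),\qquad
[[\gamma_E,x_E],x_E]\equiv(I,M^2E^2w)=(I,0).
\]
Hence $c(h)\equiv1\pmod m$. Given $g\in G(M)$, take a short
$\sigma\equiv g\pmod{Nm}$ and put $\tilde g=\sigma\,c(\theta_1(\sigma^{-1}g))$.
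Then $\tilde g$ is short, and
\begin{equation}\label{tilde}
\theta_1(\tilde g)\equiv\theta_1(g)\pmod q,\qquad \tilde g\equiv g\pmod m .
\end{equation}
Modulo $q$, the error $\tilde g^{-1}g$ is a translation by a vector in
$m\Z^d\subset M^2\Z^d$. It remains to produce these translations.

Applying \eqref{tilde} to the translation by $(M,\dots,M)$ gives a short
$z\equiv(I,Mv)\pmod q$ with every coordinate $v_j\equiv1\pmod{m/M}$. All primes
of $q$ divide $m/M$, so each $v_j$ is invertible modulo $q$. For $i\ne j$ and
$t\in\Z$, (B) gives a short $\gamma$ with
$\theta_1(\gamma)\equiv I+MtE_{ij}\pmod q$, and then
\[
[\gamma,z]\equiv(I,M^2tv_je_i)\pmod q .
\]
Every translation by a vector in $M^2\Z^d$ is congruent modulo $q$ to a product
of $d$ such short elements.

\medskip
\noindent{\bf Case 2:} $\mathbb G=\SL_{d_1}\times\dots\times\SL_{d_k}$.

We show by induction on $i$ that for each $g\in G(M)$ there is a short $\sigma$
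with
\begin{equation}\label{ind}
\sigma\equiv g\pmod{Nm},\qquad
\theta_j(\sigma)\equiv\theta_j(g)\pmod q\quad\text{for all }j\le i .
\end{equation}
For $i=0$ this is (A), and for $i=k$ it is the theorem.

Assume the statement for $i-1$. Apply it to the element with $i$th coordinate
$I+ME$ and all other coordinates $I$, and call the resulting short element
$x_E$. Its $j$th coordinate is trivial modulo $q$ for $j<i$, and trivial modulo
$Nm$ for $j>i$. The same is then true of any commutator with $x_E$, and so of
the elements $c(h)$ in \eqref{ch}. Given $g\in G(M)$, take a short $\sigma$
satisfying \eqref{ind} for $i-1$. The short element
$\sigma\,c(\theta_i(\sigma^{-1}g))$ satisfies \eqref{ind} for $i$. This
completes the proof of Theorem \ref{main}. \qed

\subsection{A supplement on square-free moduli}\label{sec:extra}

Theorem \ref{SGV} was used once, for the group $\Gamma(N^3)$ in the proof of
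(A). We may enlarge $M$ so that $6\mid M$. The next proposition, with $K=N^3$,
then serves the same purpose, and leaves Theorem \ref{BV} as the only expansion
theorem invoked. It relies on the following classical facts.
\begin{enumerate}
\item[(i)] For $d\ge2$, the group $\SL_d(\Z[1/2])$ is finitely presented
\cite[Theorem 5.11]{PR}, and each of its finite index subgroups contains a
principal congruence subgroup \cite{BMS,Se}. Both properties pass to finite
products.
\item[(ii)] There is $b=b(d)$ such that $C^b=\SL_d(\F_p)$ for every prime
$p\ge5$ and every noncentral conjugacy class $C$ of $\SL_d(\F_p)$ \cite{EGH}.
\end{enumerate}
The idea of finding elements of a kernel as defects of a lifting appears in
\cite{BV,TZ}. Here a finite presentation provides boundedly many defects that
suffice for all primes.

\begin{prop}
Let $\Gamma\subset G$ be as in Theorem \ref{main}. Suppose that $6\mid K$ and
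that $\pi_a(\Gamma)=\pi_a(G(K))$ for all $a$. Then
$\mathrm{Diam}(X_r)=O(\log r)$ for square-free $r$ coprime to $K$.
\end{prop}

\begin{proof}
Note that $\pi_r(\Gamma)=\mathbb G(\Z/r\Z)$. Call an element of this group short
if it has length $O(\log r)$. The case $\mathbb G=\SL_d$ follows from Theorem
\ref{BV}. Otherwise, let $\mathbb V$ be the translation subgroup or the last
factor $\SL_d$, and let $\psi:\mathbb G\to\mathbb H=\mathbb G/\mathbb V$ be the
projection. By induction on the dimension, every element of $\mathbb H(\Z/r\Z)$
has a short lift. It suffices to show that all elements of $\mathbb V(\Z/r\Z)$
are short.

Fix a finite presentation of $\Delta=\mathbb H(\Z[1/2])$ whose generators
include, for each $s\in S$, a letter representing $\psi(s)$. Substitute
$\pi_r(s)$ for that letter. For each other generator, substitute a short lift of
its reduction modulo $r$. The relators become short elements
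$z_1,\dots,z_J\in\mathbb V(\Z/r\Z)$, with $J$ independent of $r$.

We claim that for each prime $p\mid r$, some $z_j$ is noncentral in
$\mathbb G(\F_p)$. If not, the substitution defines a homomorphism from $\Delta$
to $\mathbb G(\F_p)$ modulo its center, which sends $\psi(\gamma)$ to the class
of $\gamma$ for all $\gamma\in\Gamma$. By (i), it kills the principal congruence
subgroup of some level $\ell$. Any element of $\mathbb V(\F_p)$ lifts to some
$v\in\mathbb V(\Z)\cap G(K)$, and there is $\gamma\in\Gamma$ with
$\gamma\equiv v\pmod{\ell p}$. Then $\psi(\gamma)\equiv1\pmod\ell$, so $v$ is
central modulo $p$. Thus all of $\mathbb V(\F_p)$ is central, which is false.

If $z\in\mathbb V(\F_p)$ is noncentral in $\mathbb G(\F_p)$, then every element
of $\mathbb V(\F_p)$ is a product of $b$ commutators $[g,z]$ with
$g\in\SL_d(\F_p)$. For translations we can take $b=2$, since the vectors $gz-z$
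omit only $-z$. For $\mathbb V=\SL_d$, apply (ii) to the class $C$ of $z$ and
use $(Cz^{-1})^b=C^bz^{-b}$.

Choose for each $p\mid r$ an index $j$ as in the claim. By the Chinese remainder
theorem, every element of $\mathbb V(\Z/r\Z)$ has the form
\[
\prod_{j=1}^J\prod_{l=1}^b[g_{jl},z_j],\qquad g_{jl}\in\SL_d(\Z/r\Z),
\]
where $g_{jl}\equiv I\pmod p$ unless $j$ is the index chosen for $p$. A
commutator $[\gamma,z_j]$ depends on $\gamma$ only through $\theta_k(\gamma)$.
Theorem \ref{BV} for $\theta_k(\Gamma)$ therefore lets us replace each $g_{jl}$
by a short element.
\end{proof}

\end{document}
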